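\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\QH}{\mathsf{QH}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\OCm}{\widetilde{\mathcal{OC}}{}^{-}}
\newcommand{\HKR}{\tilde{\mathfrak{I}}}
\newcommand{\uu}{[\![u]\!]}
\newcommand{\vhs}{$\mathsf{VSHS}$}
\newcommand{\ainf}{A_\infty}
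\newcommand{\DY}{D^b_{\mathsf{dg}}Coh(Y)}
\newcommand{\tw}{\mathsf{tw}^{\pi}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Mirror symmetry: a short route from categories to Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Calabi--Yau mirror pair. Ganatra, Perutz and Sheridan showed that homological mirror symmetry for such a pair implies Hodge-theoretic mirror symmetry, granted certain properties of the cyclic open-closed map and the cyclic Hochschild--Kostant--Rosenberg map. We give a short proof of their theorem from a subset of their hypotheses. First we glue the Fukaya category and the derived category of the mirror into one $\ainf$ category, which contains both as full subcategories. The connections and pairings on their cyclic homologies then agree by inspection. Next we use Poincar\'e duality and a volume form on the mirror to show that the cyclic open-closed map is bijective. The proof needs no homological smoothness, no non-degeneracy theorem for the Mukai pairing, no categorical Calabi--Yau structure and no generation theorem.
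\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Standing notation}\label{subsec:setup}

Our notation follows \cite{GPS}. Put $\K_A=\C(\!(Q)\!)$ and $\K_B=\C(\!(q)\!)$, with spectra $\cM_A$ and $\cM_B$. The letter $\K$ stands for either field. Gradings are cohomological. The variable $u$ has degree $2$ and completions are taken degree by degree, so $\K\uu=\K[u]$. All $\ainf$ categories are $\Z$-graded, $\K$-linear, uncurved and cohomologically unital. Such a category is \emph{proper} if its morphism complexes have finite-dimensional cohomology. We write $\tw$ for the split-closed triangulated envelope.

Throughout, $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n$, with $[\omega]$ integral and $c_1(TX)=0$. Its prospective mirror $Y$ is a smooth connected projective $\K_B$-scheme of dimension $n$ whose canonical sheaf is trivial. In \cite{GPS} it is also assumed that $Y$ is maximally unipotent. As in \cite{Gan}, this will not be needed.

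\subsection{Hodge-theoretic mirror symmetry}

The quantum cohomology of $X$ and the de Rham cohomology of $Y$ give polarized \emph{variations of semi-infinite Hodge structures} (\vhs) in the sense of Barannikov \cite{Bar}. They are denoted $\cH^A(X)$ and $\cH^B(Y)$, and are recalled in \S\ref{sec:vhs}. Each consists of a graded $\K\uu$-module, a connection $\nabla$ with at most a simple pole at $u=0$, and a $\K\uu$-valued pairing. The negative cyclic homology $\HC^-_\bullet$ of a proper $\ainf$ category carries data of the same kind.

We call a map between two such modules \emph{compatible} if it is $\K\uu$-linear, has degree $0$, intertwines the operators $u\nabla$, and preserves the pairings. An isomorphism of polarized \vhs{} is a compatible bijection.

\begin{defn}
The pair $(X,Y)$ is \emph{Hodge-theoretically mirror}, with mirror map an isomorphism $\psi\colon\cM_A\to\cM_B$, if the polarized \vhs{} $\cH^A(X)$ and $\psi^*\cH^B(Y)$ are isomorphic.
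\end{defn}

\subsection{Homological mirror symmetry}\label{subsec:hms}

Let $\cF(X)$ be a version of the Fukaya category of $X$, linear over $\K_A$.

\begin{defn}
The pair $(X,Y)$ is \emph{homologically mirror}, with mirror map $\psi$, if $\tw\cF(X)$ and $\psi^*\DY$ are quasi-equivalent over $\K_A$.
\end{defn}

Kontsevich \cite{Kon} predicted that the second notion implies the first. The theorem of Ganatra, Perutz and Sheridan to this effect has hypotheses on both sides. The symplectic ones that we use are listed in \S\ref{sec:fuk}. The algebro-geometric one is \cite[Conjecture 1.14]{GPS}:
\begin{itemize}
\item[(HKR)] The Hochschild--Kostant--Rosenberg isomorphism of $\K_B\uu$-modules, twisted by $\mathsf{td}^{1/2}(Y)$,
\[ \HKR\colon \HC^-_\bullet(\DY)\longrightarrow\cH^B(Y), \]
is compatible.
\end{itemize}

\begin{main}[{\cite[Theorem A]{GPS}}]\label{thm:main}
Let $X$ and $Y$ be as in \S\ref{subsec:setup}. Assume that $\cF(X)$ has the properties in \S\ref{sec:fuk} and that \textup{(HKR)} holds. If $(X,Y)$ is homologically mirror with mirror map $\psi$, then there is an isomorphism of polarized \vhs{}
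\[ \cH^A(X)\cong\psi^*\cH^B(Y). \]
\end{main}

\begin{rmk}
The symplectic hypotheses have since been established for the relative Fukaya category (see \cite{GS} and the references there), and (HKR) was proved by Tu \cite{Tu}. Here, as in \cite{GPS}, they are assumptions. We do not simplify their verification.
\end{rmk}

The original proof of Theorem \ref{thm:main} relies on \cite{PS}, which uses maximal unipotence and Kodaira--Spencer classes to show that the open-closed map hits the unit. Ganatra \cite{Gan} and Sanda \cite{San} found a quicker way to do this. The shortest proof we know of in the literature combines their work with \cite{GPS}, and is laid out in \cite[\S\S1.4--1.5]{GS}. Besides the hypotheses above, it uses:
\begin{enumerate}
\item the Morita invariance of Getzler's connection and of the higher residue pairing \cite[Corollary 4.15, Proposition 5.35]{She}, which for the connection rests on an explicit chain homotopy attached to an arbitrary $\ainf$ functor \cite[Appendix B]{She};
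\item the homological smoothness of $\DY$, and the Morita invariance of smoothness;
\item Shklyarov's theorem that a smooth proper category has non-degenerate Mukai pairing \cite{Shk1};
\item the weak Calabi--Yau structure on $\cF(X)$, and the resulting duality between the open-closed and closed-open maps.
\end{enumerate}
We replace the first item by an elementary gluing lemma, and dispense with the other three. Beyond the definitions and the basic theory of $\ainf$ categories \cite[Chapter I]{Sei}, we quote only classical Hodge theory and the Morita invariance of Hochschild homology as a graded vector space.

\subsection{Comparison of \vhs: the two categories}

\begin{main}\label{thm:glue}
Let $G\colon\cA\to\cB$ be a cohomologically full and faithful functor of proper $\ainf$ categories, whose image split-generates $\cB$. Then $\cA$ and $\cB$ are full subcategories of a single proper $\ainf$ category $\cC$, in such a way that the inclusions induce compatible bijections
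\[ \HC^-_\bullet(\cA)\xrightarrow{\ i_*\ }\HC^-_\bullet(\cC)\xleftarrow{\ j_*\ }\HC^-_\bullet(\cB). \]
\end{main}

The point is that the inclusion of a full subcategory preserves the connection and the pairing already at chain level. There is no homotopy to construct.

\begin{rmk}
The resulting invariance statement is due to Sheridan \cite{She}; our contribution is the proof. Comparing two $\ainf$ categories by placing them in a third is the device by which Seidel shows that the Fukaya category is independent of perturbation data \cite[\S10a]{Sei}. We build the third category algebraically, by an induction modelled on Kadeishvili's \cite{Kad}. That construction (Lemma \ref{lem:glue}) may well be familiar to experts, but we have not seen it used for this purpose.
\end{rmk}

\subsection{Comparison of \vhs: symplectic side}

Consider the following conditions on a graded $\K\uu$-module $\cE$ with a pairing:
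\begin{enumerate}
\item[(i)] if $(\alpha,\beta)=0$ for all $\beta$, then $\alpha=0$;
\item[(ii)] $\cE_{-n}\neq0$;
\item[(iii)] multiplication by $u$ is injective.
\end{enumerate}
They hold for $\cH^B(Y)$, for classical reasons (\S\ref{subsec:B}).

\begin{main}\label{thm:oc}
Assume that $\cF(X)$ has the properties in \S\ref{sec:fuk}, and that $\HC^-_\bullet(\cF(X))$ satisfies \textup{(i)--(iii)}. Then the cyclic open-closed map $\OCm\colon\HC^-_\bullet(\cF(X))\to\cH^A(X)$ is bijective.
\end{main}

\begin{rmk}
The mechanisms behind Theorem \ref{thm:oc} are known. Injectivity is deduced from the pairing, and surjectivity from the module structure, in \cite[Theorem 5.2]{GPS}. The idea of using injectivity and $\dim\QH^0(X)=1$ to reach the unit is that of \cite{Gan,San}; indeed \cite[Theorem 1.1]{San} takes perfectness of the Mukai pairing as its hypothesis. What we change is the order of the argument. We identify $\HC^-_\bullet(\cF(X))$ with the $B$-model \emph{before} studying $\OCm$. The hypothesis (HKR), which the earlier proofs invoke only at the end, then supplies all the input that Theorem \ref{thm:oc} requires.
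\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}

Theorems \ref{thm:glue} and \ref{thm:oc} are proved in \S\ref{sec:pf}. Granting them, put $\cD=\psi^*\DY$. Pulling back by $\psi$ only relabels the scalars, so it commutes with every construction involved.

Homological mirror symmetry gives a functor $\cF(X)\hookrightarrow\tw\cF(X)\to\cD$ which is cohomologically full and faithful and has split-generating image. Both categories are proper. Let $\cC$ be the category provided by Theorem \ref{thm:glue}, and consider the maps
\[
\cH^A(X)\xleftarrow{\ \OCm\ }\HC^-_\bullet(\cF(X))\xrightarrow{\ i_*\ }\HC^-_\bullet(\cC)\xleftarrow{\ j_*\ }\HC^-_\bullet(\cD)\xrightarrow{\ \HKR\ }\psi^*\cH^B(Y).
\]
The last three are compatible bijections, by Theorem \ref{thm:glue} and (HKR). Hence $\HC^-_\bullet(\cF(X))$ inherits (i)--(iii) from $\cH^B(Y)$. The first map is therefore bijective by Theorem \ref{thm:oc}, and it is compatible by hypothesis. The composite from left to right is the required isomorphism. \qed

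\section{Variations of semi-infinite Hodge structures}\label{sec:vhs}

\subsection{The $A$-model \vhs}\label{subsec:A}

Write $\QH^\bullet(X)$ for $H^\bullet(X;\K_A)$ with the quantum product $\star$ and unit $e$. The module underlying $\cH^A(X)$ is $\cE^A=\QH^{\bullet+n}(X)\uu$. Its connection and pairing are
\[
u\nabla_{Q\partial_Q}\alpha=uQ\partial_Q\alpha-[\omega]\star\alpha,\qquad
(\alpha,\beta)=(-1)^{n(n+1)/2}\int_X\alpha(u)\cup\beta(-u).
\]
Note that $\cE^A$ vanishes in degrees below $-n$. Since $X$ is connected, $\cE^A_{-n}=\K_A\cdot e$.

\subsection{The $B$-model \vhs}\label{subsec:B}

The module underlying $\cH^B(Y)$ is the Rees module of the Hodge filtration $F$:
\[
\cE^B_k=\bigoplus_{i\in\Z}u^i\cdot F^{-i}H^{k-2i}_{\mathsf{dR}}(Y/\K_B)\ \subset\ H^\bullet_{\mathsf{dR}}(Y/\K_B)[u,u^{-1}].
\]
Its connection is induced by the Gauss--Manin connection. Its pairing is the Poincar\'e pairing, rescaled in each degree by a non-zero constant and a power of $u$. The normalization, given in \cite[\S3.2]{GPS}, will not matter.

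Condition (iii) is clear from the displayed inclusion. That inclusion becomes an equality once $u$ is inverted, so (i) follows from Poincar\'e duality. Finally, $\cE^B_{-n}$ contains a copy of $F^nH^n_{\mathsf{dR}}=H^0(Y,\Omega^n_{Y/\K_B})$. This is non-zero because the canonical sheaf is trivial, which gives (ii).

\subsection{\vhs{} from categories}\label{subsec:cat}

We recall the definitions of the connection and pairing on cyclic homology, in the conventions of \cite[\S\S3, 5]{She} that are used in \cite{GPS}. We need only their shape, and the fact that they descend to homology.

Let $\cC$ be a proper $\ainf$ category with structure maps $\mu$. Its non-unital Hochschild complex $CC_\bullet(\cC)$ is spanned by words $a_0[a_1|\dots|a_s]$ of cyclically composable morphisms. When $s\geq1$, the letter $a_0$ may also be a formal unit $e^+$. The Hochschild differential $b$ computes $\HH_\bullet(\cC)$, and $\HC^-_\bullet(\cC)$ is the homology of $(CC_\bullet(\cC)\uu,\,b+uB)$, where $B$ is Connes' operator. Setting $u=0$ gives the map $\pi$ in Connes' exact sequence
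\begin{equation}\label{eq:connes}
\HC^-_k(\cC)\xrightarrow{\ \pi\ }\HH_k(\cC)\longrightarrow\HC^-_{k-1}(\cC)\xrightarrow{\ u\ }\HC^-_{k+1}(\cC).
\end{equation}

Fix a homogeneous basis of each morphism space. A derivation $v$ of $\K$ over $\C$ then acts on the coefficients of chains. It also acts on the structure constants of $\mu$, giving a Hochschild cochain $v(\mu)$. Getzler's connection \cite{Get} is induced by
\begin{equation}\label{eq:getzler}
u\nabla_v\alpha=u\,v(\alpha)-b^{1|1}(v(\mu)\,|\,\alpha)-u\,B^{1|1}(v(\mu)\,|\,\alpha).
\end{equation}
Each of $b$, $B$, $b^{1|1}(v(\mu)|-)$ and $B^{1|1}(v(\mu)|-)$ is a universal signed sum of composites of three moves: rotating a word, applying $\mu$ or $v(\mu)$ to a block of consecutive letters, and inserting $e^+$ at an object that the word already visits.

Shklyarov's higher residue pairing \cite{Shk2}, in the form of \cite[Definitions 5.32, 5.34]{She}, is induced by
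\begin{equation}\label{eq:res}
\langle\alpha,\beta\rangle_{res}=\operatorname{tr}\big((\hom_\cC)_*(\alpha\otimes\beta^\vee)\big).
\end{equation}
Here $\beta^\vee$ is the chain of $\cC^{op}$ obtained by reversing words, with signs. The diagonal bimodule $\hom_\cC$ is viewed as an $\ainf$ bifunctor from $\cC\times\cC^{op}$ to the $\mathsf{dg}$ category of complexes with finite-dimensional cohomology. Its components are the maps $\mu$ with one input left open, and $(\hom_\cC)_*$ applies these components to the letters of the two words. Finally, $\operatorname{tr}$ is the cyclic trace on that category of complexes, and does not depend on $\cC$.

\section{The Fukaya category}\label{sec:fuk}

We assume the following properties.

\begin{enumerate}
\item[(F1)] $\cF(X)$ is a proper $\K_A$-linear $\ainf$ category.
\item[(F2)] There is an open-closed map $\OC\colon\HH_\bullet(\cF(X))\to\QH^{\bullet+n}(X)$, and it is a homomorphism of $\QH^\bullet(X)$-modules. We use only the consequence that its image is an ideal.
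\item[(F3)] There is a $\K_A\uu$-linear map $\OCm\colon\HC^-_\bullet(\cF(X))\to\cE^A$ of degree $0$, such that $\OCm(\alpha)|_{u=0}=\OC(\pi\alpha)$.
\item[(F4)] The map $\OCm$ intertwines the connections and the pairings.
\end{enumerate}

All four are among the assumptions of \cite[\S4]{GPS}. The first two are imported there from \cite[\S\S2.2, 2.4]{PS}. The third is the compatibility with Connes' sequence in \cite[\S4.1]{GPS}, and the fourth is \cite[\S\S4.2, 4.4]{GPS}.

\section{Proofs}\label{sec:pf}

\subsection{Gluing two categories}

\begin{lem}\label{lem:glue}
Let $G\colon\cA\to\cB$ be a cohomologically full and faithful $\ainf$ functor. There is an $\ainf$ category $\cC$ with objects $\operatorname{Ob}\cA\sqcup\operatorname{Ob}\cB$, containing $\cA$ and $\cB$ as full subcategories, and a quasi-equivalence $P\colon\cC\to\cB$ with $P|_\cA=G$ and $P|_\cB=\id$.
\end{lem}

\begin{proof}
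The requirements determine $P$ on objects. If $x$ and $y$ both lie in $\cA$, define the complex $\hom_\cC(x,y)$ to be $\hom_\cA(x,y)$ and put $P^1=G^1$. Otherwise define it to be $\hom_\cB(Px,Py)$ and put $P^1=\id$. In both cases $P^1$ is a quasi-isomorphism.

We construct the components $\mu^d$ and $P^d$ by induction on $d\geq2$. Work on the reduced bar construction, which is spanned by non-empty composable words of shifted morphisms. Let $\hat\mu$ be the coderivation and $\hat P$ the coalgebra map determined by the components. We must arrange that
\[ \hat\mu^2=0\qquad\text{and}\qquad D:=\hat P\hat\mu-\hat\mu_\cB\hat P=0. \]
These equations hold on words of length one. Suppose that the components of arity less than $d$ have been chosen, extending the prescribed ones on $\cA$ and $\cB$, and that the equations hold on words of length less than $d$. For the moment set all other components to zero.

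Fix objects $x_0,\dots,x_d$, and consider the complexes
\[
W=\bigotimes_{k=1}^d\hom_\cC(x_{k-1},x_k)[1],\qquad S=\hom_\cC(x_0,x_d)[1],\qquad T=\hom_\cB(Px_0,Px_d)[1].
\]
Write $p\colon S\to T$ for $P^1$, and $\partial$ for the differentials on $\operatorname{Hom}(W,S)$ and $\operatorname{Hom}(W,T)$.

The map $\hat\mu^2$ is a coderivation, and $D$ is a coderivation along $\hat P$. Both vanish on shorter words, so they send $W$ to words of length one. They thus restrict to maps $U\colon W\to S$ and $V\colon W\to T$, of degrees $2$ and $1$. Restricting the identities $\hat\mu\hat\mu^2=\hat\mu^2\hat\mu$ and $\hat\mu_\cB D+D\hat\mu=\hat P\hat\mu^2$ to $W$ gives
\[ \partial U=0,\qquad \partial V=pU. \]
Introducing components $\mu^d=m\in\operatorname{Hom}^1(W,S)$ and $P^d=f\in\operatorname{Hom}^0(W,T)$ changes $U$ to $U+\partial m$, and $V$ to $V+pm-\partial f$. So we must solve
\begin{equation}\label{eq:solve}
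\partial m=-U,\qquad \partial f=V+pm.
\end{equation}
Different tuples $(x_0,\dots,x_d)$ have different unknowns, and can be treated separately.

If the $x_k$ all lie in $\cA$, or all lie in $\cB$, the prescribed components solve \eqref{eq:solve}, and we use them. For any other tuple, note that $p$ is a homotopy equivalence, because $\K$ is a field. Composition with $p$ is therefore a quasi-isomorphism $\operatorname{Hom}(W,S)\to\operatorname{Hom}(W,T)$. Since $pU$ is exact, so is $U$; choose $m_0$ with $\partial m_0=-U$. Then $V+pm_0$ is closed, so it equals $pz+\partial f$ for some closed $z$ and some $f$. This $f$ and $m=m_0-z$ solve \eqref{eq:solve}, completing the induction.

The functor $P$ is cohomologically full and faithful, and surjective on objects. Hence $\cC$ is cohomologically unital and $P$ is a quasi-equivalence.
\end{proof}

\subsection{Full subcategories}

We quote the classical Morita invariance of Hochschild homology in the following form \cite[\S5.3]{Kel}: \emph{if a full subcategory of a $\mathsf{dg}$ category over a field split-generates it, then the inclusion induces an isomorphism on $\HH_\bullet$.}

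\begin{lem}\label{lem:full}
Let $\cA$ be a full subcategory of a proper $\ainf$ category $\cC$, with the same chosen bases for the morphism spaces they share. Then $\HC^-_\bullet(\cA)\to\HC^-_\bullet(\cC)$ is compatible. If $\cA$ split-generates $\cC$, this map is bijective.
\end{lem}

\begin{proof}
None of the three moves in \S\ref{subsec:cat} introduces a new object. On morphisms of $\cA$, both $\mu$ and $v(\mu)$ are the same whether computed in $\cA$ or in $\cC$. So the inclusion of chains commutes with $b+uB$ and with \eqref{eq:getzler}. Since $\cA$ is full, the restriction of $\hom_\cC$ to $\cA\times\cA^{op}$ is $\hom_\cA$. So the inclusion also preserves \eqref{eq:res}.

Suppose that $\cA$ split-generates. The Yoneda embedding is a quasi-isomorphism from $\cC$ to a $\mathsf{dg}$ category with the same objects, and it restricts to a quasi-isomorphism from $\cA$ to a split-generating full subcategory. Quasi-isomorphisms induce isomorphisms on $\HH_\bullet$, as one sees by filtering by word length. By the quoted theorem, the quotient $N=CC_\bullet(\cC)/CC_\bullet(\cA)$ is therefore $b$-acyclic. It follows that $(N\uu,b+uB)$ is acyclic, since a primitive for any cycle can be found one power of $u$ at a time.
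\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Take $\cC$ and $P$ from Lemma \ref{lem:glue}. Since $P$ is a quasi-equivalence, $\cC$ is proper. For the same reason $\cA$ and $\cB$ both split-generate $\cC$, as their images under $P$ split-generate $\cB$. Keep the bases that define the connections for $\cA$ and $\cB$, and choose any bases for the other morphism spaces of $\cC$. Now apply Lemma \ref{lem:full} to each inclusion.
\end{proof}

\begin{rmk}
The identities $Pi=G$ and $Pj=\id$ show that $j_*^{-1}i_*=G_*$. So the isomorphism obtained in Theorem \ref{thm:main} does not depend on the choices made in building $\cC$, and is the same as the one in \cite{GPS}.
\end{rmk}

\subsection{The cyclic open-closed map}

\begin{proof}[Proof of Theorem \ref{thm:oc}]
If $\OCm(\alpha)=0$, then (F4) gives $\langle\alpha,\beta\rangle_{res}=0$ for all $\beta$, and (i) gives $\alpha=0$. Thus $\OCm$ is injective.

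By (ii), its image then contains a non-zero element of $\cE^A_{-n}=\K_A\cdot e$, and hence contains $e$. By (F3), $e$ also lies in the image of $\OC$. That image is an ideal by (F2), so $\OC$ is surjective.

By (iii) and \eqref{eq:connes}, $\pi$ is surjective too. So (F3) gives $\cE^A=\operatorname{im}\OCm+u\,\cE^A$. The graded module $R=\operatorname{coker}\OCm$ therefore satisfies $R_k=uR_{k-2}$ for all $k$. It vanishes in degrees below $-n$, so it vanishes in all degrees.
\end{proof}

\begin{thebibliography}{Shk16}

\bibitem[Bar01]{Bar} S.~Barannikov, \emph{Quantum periods, I. Semi-infinite variations of Hodge structures}, Int. Math. Res. Not. (2001), no.~23, 1243--1264.

\bibitem[Gan16]{Gan} S.~Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

\bibitem[GPS15]{GPS} S.~Ganatra, T.~Perutz and N.~Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.

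\bibitem[GS25]{GS} S.~Ganatra and N.~Sheridan, \emph{The cyclic open--closed map and variations of Hodge structures}, arXiv:2511.04498.

\bibitem[Get93]{Get} E.~Getzler, \emph{Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology}, Israel Math. Conf. Proc. \textbf{7} (1993), 65--78.

\bibitem[Kad80]{Kad} T.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.

\bibitem[Kel06]{Kel} B.~Keller, \emph{On differential graded categories}, Proceedings of the ICM (Madrid, 2006), Vol.~II, 151--190.

\bibitem[Kon95]{Kon} M.~Kontsevich, \emph{Homological algebra of mirror symmetry}, Proceedings of the ICM (Z\"urich, 1994), 120--139.

\bibitem[PS15]{PS} T.~Perutz and N.~Sheridan, \emph{Automatic split-generation for the Fukaya category}, arXiv:1510.03848.

\bibitem[San17]{San} F.~Sanda, \emph{Computation of quantum cohomology from Fukaya categories}, arXiv:1712.03924.

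\bibitem[Sei08]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[She20]{She} N.~Sheridan, \emph{Formulae in noncommutative Hodge theory}, J. Homotopy Relat. Struct. \textbf{15} (2020), 249--299. Numbering as in arXiv:1510.03795.

\bibitem[Shk13]{Shk1} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. \textbf{106} (2013), 1--32.

\bibitem[Shk16]{Shk2} D.~Shklyarov, \emph{Matrix factorizations and higher residue pairings}, Adv. Math. \textbf{292} (2016), 181--209.

\bibitem[Tu24]{Tu} J.~Tu, \emph{A remark on the B-model comparison of Hodge structures}, arXiv:2404.13805.

\end{thebibliography}

\end{document}
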